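# A short proof of the $D_4$ edge transport theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garfinkle Johnson's edge transport theorem gives linear relations among the Kazhdan–Lusztig $\mu$-coefficients of any Coxeter group with a parabolic subgroup of type $D_4$. We derive it from a single coefficient comparison in the Hecke algebra. The proof uses no inequalities and no positivity theorem, and it treats all pairs of cells at once.

## 1. Introduction

Let $(W,S)$ be a Coxeter system. For $x<y$, let $\mu(x,y)$ be the coefficient of degree $(\ell(y)-\ell(x)-1)/2$ in the Kazhdan–Lusztig polynomial $P_{x,y}$. Put $\mu(x,y)=0$ otherwise, and put $\tilde\mu(x,y)=\mu(x,y)+\mu(y,x)$.

**Previous results.** Kazhdan and Lusztig [KL, Theorem 4.2] found relations among these numbers coming from a parabolic subgroup of type $A_2$. Lusztig [L, §10.4] treated type $B_2$. Garfinkle and Vogan [GV] studied the operators attached to type $D_4$ in the setting of primitive ideals.

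The $D_4$ relations for arbitrary $W$ are the main theorem of Garfinkle Johnson [GJ], and hers is the only proof I know. It applies the recursion for $P_{x,y}$ twice and discards unknown terms using the positivity theorem of Elias and Williamson [EW]. A dozen propositions and lemmas, divided according to the cells involved, then produce enough inequalities to force equality.

**What is new.** We prove the whole theorem, including the explicit values within a coset, from basic facts in [KL].

- One exact identity, Lemma 1(b), replaces all the estimates. Positivity is not needed.
- The cases become one statement: the row sums of each of two small matrices equal the column sums of the other.
- Between different cosets, the relations are proved for polynomials $q(x,y)$ whose linear coefficient is $\mu(x,y)$.

No result of [GJ] is used. The facts we need about $W(D_4)$ are proved here by hand. Section 7, which is not needed for the theorem, extends the method to other parabolic subgroups.

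**Sources of the method.** We use the "hybrid" basis of Geck [G1], Howlett–Yin [HY] and Grojnowski–Haiman [GH]. Geck [G2, Lemma 3.8] showed that its transition coefficients respect isomorphisms of cells. Bonnafé and Geck [BG] applied this to star operations, and Hahn [H] proved that the construction is functorial. Parts (a) and (c) of Lemma 1 are elementary versions of Geck's results. Jensen [J, Corollary 4.7] has an analogue of (c) for the $p$-canonical basis. Recognizing types by descent sets, as in Lemma 3, follows [GJ, Proposition 4.4].

## 2. The theorem

Let $J=\{s_1,s_2,s_3,s_4\}\subseteq S$ have type $D_4$, with central node $t=s_3$. The letters $a,b,c$ always denote the three leaves, in any order. Put
$$\tau(x)=\{s\in J: sx<x\}.$$
Each $x\in W$ is uniquely $ud$ with $u\in W_J$ and $d$ minimal in $W_Jx$, and then $\tau(x)=\tau(u)$. The letters $d,d'$ always denote such minimal representatives.

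Encode $u\in W_J$ by the coordinates $(n_t;n_an_bn_c)$ of $u\rho$ in the basis of fundamental weights, writing $\bar n$ for $-n$. The identity is $(1;111)$. Left multiplication by $s$ adds $n_s$ to the neighbouring coordinates and then negates $n_s$. The negative positions form $\tau(u)$. The longest element $w_0$ of $W_J$ is central and negates all coordinates.

We define eight subsets of $W_J$. Each consists of one *cycle* and one or two *pairs*. Arrows denote left multiplication.

Put $p=abc$. The set $K_{\mathcal C}$ consists of the two pairs
$$p=(4;\bar1\bar1\bar1)\xrightarrow{t}(\bar4;333),\qquad ptp=(5;\bar3\bar3\bar3)\xrightarrow{t}(\bar5;222)$$
and the 6-cycle
$$atp=(\bar1;\bar333)\xrightarrow{b}(2;\bar3\bar33)\xrightarrow{a}(\bar1;3\bar33)\xrightarrow{c}(2;3\bar3\bar3)\xrightarrow{b}(\bar1;33\bar3)\xrightarrow{a}(2;\bar33\bar3)\xrightarrow{c}atp.$$

Put $g=ctc$. The set $K_{\mathcal A_c}$ consists of the pair
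$$abg=(5;\bar3\bar3\bar1)\xrightarrow{t}(\bar5;224)$$
and the 12-cycle
$$\begin{aligned}
g={}&(\bar1;33\bar1)\xrightarrow{a}(2;\bar33\bar1)\xrightarrow{t}(\bar2;\bar151)\xrightarrow{b}(3;\bar1\bar51)\xrightarrow{t}(\bar3;2\bar24)\xrightarrow{c}(1;2\bar2\bar4)\\
\xrightarrow{b}{}&(\bar1;22\bar4)\xrightarrow{a}(1;\bar22\bar4)\xrightarrow{c}(\bar3;\bar224)\xrightarrow{t}(3;\bar5\bar11)\xrightarrow{a}(\bar2;5\bar11)\xrightarrow{t}(2;3\bar3\bar1)\xrightarrow{b}g.
\end{aligned}$$

Finally, put $K_{\mathcal D}=K_{\mathcal C}w_0$ and $K_{\mathcal B_c}=K_{\mathcal A_c}w_0$. For $c=s_i$, the sets $K_{\mathcal C},K_{\mathcal D},K_{\mathcal A_c},K_{\mathcal B_c}$ are the cells called $C(10,\mathrm a)$, $C(10,\mathrm b)$, $C(14,\mathrm a,i)$, $C(14,\mathrm b,i)$ in [GJ].

A *clump* is a set $K_Td$, where $K_T$ is one of these eight sets. An element $x$ of a clump has a *type*, given by the table below. Elements outside the clumps have no type.

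| type | $\mathcal A_c$ | $\mathcal B_c$ | $\mathcal C$ | $\mathcal D$ |
|---|---|---|---|---|
| $\tau(x)$ | $\{c,t\}$ | $\{a,b\}$ | $\{a,b,c\}$ | $\{t\}$ |

The names are chosen so that $K_T$ contains an involution of type $T$, namely $p$, $g$, $pw_0$ or $gw_0$.

Fix a leaf $c$. In a clump of size 10, let $L,U$ be the two elements of type $\mathcal C$, and let $M$ be the element of type $\mathcal A_c$. In a clump of size 14, let $L,U$ be the two elements of type $\mathcal A_c$, and let $M$ be the element of type $\mathcal C$. The order of $L,U$ is arbitrary.

**Theorem** ([GJ, Theorems 5.1, 5.2 and Proposition 5.19]). *Let $\Gamma=K_Td$ and $\Gamma'=K_{T'}d'$ be clumps, with elements $L,M,U$ and $L',M',U'$ as above. Let $m=\tilde\mu$. If $d\ne d'$, one may also take $m=\mu$.*

1. *If $|\Gamma|=|\Gamma'|$, then*
$$m(M,M')=m(L,L')+m(U,L'),\quad m(U,U')=m(L,L'),\quad m(U,L')=m(L,U').$$

2. *If $|\Gamma|\ne|\Gamma'|$, then*
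$$m(L,M')=m(U,M')=m(M,L')=m(M,U').$$

3. *Suppose $d=d'$, and let $u\in K_T$ and $u'\in K_{T'}$ have the same type. Then $\tilde\mu(ud,u'd)=1$ in the following cases, for any ordering of the leaves, and $\tilde\mu(ud,u'd)=0$ otherwise:*

   (i) *$\{T,T'\}$ is $\{\mathcal C,\mathcal B_a\}$ or $\{\mathcal D,\mathcal A_a\}$;*

   (ii) *$\{T,T'\}$ is $\{\mathcal C,\mathcal D\}$ or $\{\mathcal A_a,\mathcal B_b\}$, and $u^{-1}u'\in J$.*

   *In case (ii) these edges form a perfect matching between $\Gamma$ and $\Gamma'$.*

## 3. Standard facts

Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[v^{\pm1}]$, with standard basis $H_x$ and $H_s^2=1+(v^{-1}-v)H_s$. The Kazhdan–Lusztig element $\underline H_y=\sum_xh_{x,y}H_x$ is the unique bar-invariant element of $H_y+\sum_xv\mathbb Z[v]H_x$. Here $h_{x,y}=v^{\ell(y)-\ell(x)}P_{x,y}(v^{-2})$, so $\mu(x,y)$ is the coefficient of $v$ in $h_{x,y}$.

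From [KL, §2.3] we use two facts.

**(F1)** If $sx>x$ and $sy<y$, then $\mu(x,y)$ is $1$ when $y=sx$ and $0$ otherwise.

**(F2)** If $sy<y$, then $\underline H_s\underline H_y=(v+v^{-1})\underline H_y$. Otherwise $\underline H_s\underline H_y=\sum_{z:\,sz<z}\tilde\mu(z,y)\underline H_z$.

**Star operations.** Suppose exactly one of $a,t$ lies in $\tau(x)$. Then exactly one of $ax,tx$ has the same property. Call it $x^a$. The map $x\mapsto x^a$ is an involution, it exchanges the descents $a$ and $t$, and $(ud)^a=u^ad$.

The lists in Section 2 show that star operations preserve each clump. On a pair, $x^a=tx$. On a cycle, $x\mapsto x^a$ exchanges each vertex of type $\mathcal B_c$ with its neighbour of type $\mathcal A_b$.

**(E)** *Let $r\in\tau(x)\setminus\tau(y)$ and $s\in\tau(y)\setminus\tau(x)$. If $\{r,s\}=\{a,t\}$ for a leaf $a$ and $y=x^a$, then $\tilde\mu(x,y)=1$. Otherwise $\tilde\mu(x,y)=0$.*

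Indeed, by (F1), $\tilde\mu(x,y)$ is $1$ if $y\in\{rx,sx\}$ and $0$ otherwise. The first case cannot occur when $r$ and $s$ commute, since multiplying by one of them does not change whether the other is a descent.

**Cells.** We use the next two facts only inside $W_J$. There the preorder $\le_L$ is generated by the relations $x\le_Ly$ for $\tilde\mu(x,y)\ne0$ and $\tau(x)\not\subseteq\tau(y)$. Its classes are the left cells, and their inverses are the right cells.

**(F3)** We have $\tilde\mu(x^{-1},y^{-1})=\tilde\mu(x,y)$. Also $\tilde\mu(x^a,y^a)=\tilde\mu(x,y)$ whenever $x^a,y^a$ are defined [KL, Theorem 4.2].

**(F4)** If $x,y$ lie in one right cell, then $\tau(x)=\tau(y)$, and $x^a,y^a$ lie in one right cell when they are defined [KL, Proposition 2.4, Corollary 4.3].

**Cosets.** It is well known that
$$\tilde\mu(ud,u'd)=\tilde\mu(u,u')\qquad(u,u'\in W_J).\tag{1}$$
For a proof, let $\mathcal H_J$ be the Hecke algebra of $W_J$, and put $I=\sum_{\ell(w)<\ell(d)}\mathcal H_JH_w$. This left $\mathcal H_J$-module is bar-stable and meets $\mathcal H_JH_d$ in zero. Modulo $I$ we have $\overline{H_d}\equiv H_d$. By the subword property we also have $\underline H_{u'd}\equiv fH_d$, where $f=\sum_uh_{ud,u'd}H_u$. So $f$ is bar-invariant, and hence $f=\underline H_{u'}$. This gives (1).

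## 4. The coefficient identity

Put $G_{ud}=\underline H_uH_d=\sum_{w\in W_J}h_{w,u}H_{wd}$. These elements form a basis of $\mathcal H$. Define $q(x,y)$ by
$$\underline H_y=\sum_xq(x,y)\,G_x.$$
Both $(G_y)$ and $(\underline H_y)$ are unitriangular in the standard basis, with off-diagonal coefficients in $v\mathbb Z[v]$. The matrix $q$ therefore has the same form. Since $G_y$ is supported on $W_Jy$, comparing coefficients of $H_x$ gives
$$q(x,y)\equiv\mu(x,y)\,v\pmod{v^2}\qquad\text{if }W_Jx\ne W_Jy.\tag{2}$$

Let $\preceq$ be the preorder on $W$ generated by the relations $x\preceq y$ for $q(x,y)\ne0$.

**Lemma 1.**

(a) *If $x\preceq y$, then $\tau(x)\supseteq\tau(y)$.*

(b) *If $s\in\tau(x)\setminus\tau(y)$ and $x\not\preceq y$, then*
$$\sum_{\substack{z\in W_Jy\\ s\in\tau(z)}}q(x,z)\,\tilde\mu(z,y)=\sum_{\substack{z\in W_Jx\\ s\notin\tau(z)}}\tilde\mu(x,z)\,q(z,y).\tag{3}$$

(c) *Suppose $\tau(x)\cap\{a,t\}=\tau(y)\cap\{a,t\}$ has one element. Then $q(x,y)=q(x^a,y^a)$. If moreover $x\preceq y$, then $\tau(x^a)\supseteq\tau(y^a)$.*

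*Proof.* Let $s\in J$. By (F2) in $W_J$ and (1),
$$\underline H_sG_z=\begin{cases}(v+v^{-1})G_z&\text{if }s\in\tau(z),\\[2pt] \sum_{x\in W_Jz,\ s\in\tau(x)}\tilde\mu(x,z)G_x&\text{if }s\notin\tau(z).\end{cases}\tag{4}$$

(a) By (4), an element of $\underline H_s\mathcal H$ involves only those $G_x$ with $s\in\tau(x)$. If $s\in\tau(y)$, this applies to $(v+v^{-1})\underline H_y=\underline H_s\underline H_y$.

(b) Compute the coefficient of $G_x$ in $\underline H_s\underline H_y$, first by (F2) and then by (4):
$$\sum_{\substack{z\in W\\ s\in\tau(z)}}q(x,z)\tilde\mu(z,y)=(v+v^{-1})q(x,y)+\sum_{\substack{z\in W_Jx\\ s\notin\tau(z)}}\tilde\mu(x,z)q(z,y).$$
Since $x\not\preceq y$, we have $q(x,y)=0$. Suppose some $z\notin W_Jy$ contributes on the left. Then $\tilde\mu(z,y)=\mu(z,y)$ by (F1), so $q(z,y)\ne0$ by (2). This gives $x\preceq z\preceq y$, a contradiction.

(c) Write $\{a,t\}=\{r,s\}$ with $s\in\tau(x)$. Since $r\in\tau(y^a)\setminus\tau(x)$, part (a) gives $x\not\preceq y^a$. Apply (b) to $x$ and $y^a$. A nonzero term on the left has $r\notin\tau(z)$ by (a), so $z=y$ by (E). A nonzero term on the right has $r\in\tau(z)$, so $z=x^a$. Thus (3) reads $q(x,y)=q(x^a,y^a)$.

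If $x\preceq y$, then by (a) every member of a chain from $x$ to $y$ has $s$ but not $r$ as a descent. Applying the star operation to the chain gives $x^a\preceq y^a$. Now use (a). ∎

## 5. Two facts about $W(D_4)$

**Lemma 2.** *The eight sets $K_T$ lie in eight distinct left cells of $W_J$. Let $x,y\in W$ lie in one coset $W_Jd$ and have types $(\mathcal C,\mathcal B_c)$ or $(\mathcal A_c,\mathcal D)$. Then $\tilde\mu(x,y)$ is $1$ if they lie in the same clump, and $0$ otherwise.*

*Proof.* By (1) we may work in $W_J$. Take any one of the pairs $\{x,tx\}$, with $x$ of type $\mathcal C$, and any one of the cycles. A vertex $y$ of type $\mathcal B_c$ has neighbours $y^a$ and $y^b$, and (F3) gives
$$\tilde\mu(tx,y^a)=\tilde\mu(x,y)=\tilde\mu(tx,y^b).$$
Going round the cycle, we see that $\tilde\mu$ takes a single value $k$ between $x$ and all the $\mathcal B$-vertices and between $tx$ and all the $\mathcal A$-vertices. If $k\ne0$, then $x\le_Ly\le_Ly^a\le_Ltx\le_Lx$ for all such $y$ and $a$. So in that case the pair and the cycle lie in one left cell.

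If the pair and the cycle belong to the same $K_T$, then $k=1$ by (F1). To see this, use $\{tp,atp\}$, $\{ptp,abtp\}$, $\{abg,ag\}$ or their multiples by $w_0$; in each case the two elements differ by a simple reflection on the left.

Hence each $K_T$ lies in a left cell. The inverse of this cell contains the involution of type $T$ in $K_T$. By (F4) the eight cells are therefore distinct. It follows that $k=0$ when the pair and the cycle belong to different sets. ∎

In particular the $K_T$ are disjoint. Counting in the lists, $W_J$ has 10 elements of each of the types $\mathcal C,\mathcal D$, and 14 of each other type.

**Lemma 3.** *Suppose $x$ has a type and $x^a$ is defined. If $z\in W$ satisfies $\tau(z)=\tau(x)$ and $\tau(z^a)=\tau(x^a)$, then $z$ has the same type as $x$.*

*Proof.* We may assume $z\in W_J$. Replacing $x,z$ by $x^a,z^a$ if necessary, we may also assume that $x$ has type $\mathcal D$ or $\mathcal B_c$. For $I\subseteq J$, the number of $z\in W_J$ with $\tau(z)\subseteq I$ is $192/|W_{J\setminus I}|$.

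So $24-1=23$ elements have $\tau(z)=\{t\}$. Ten have type $\mathcal D$. The other thirteen are
$$t,\quad ta,\quad tab,\quad tabt,\quad tabtc,$$
taken over all orderings of the leaves. For these, $\tau(tz)$ has at most two elements, and multiplying $z$ by a leaf creates only one leaf descent. So no star operation takes them to an element with descent set $\{a,b,c\}$.

Likewise $32-8-8+1=17$ elements have $\tau(z)=\{a,b\}$. Fourteen have type $\mathcal B_c$. The other three are $ab$, $abt$ and $abtc$. For these, $z^a=tz$ has descent set $\{t\}$, whereas $\tau(x^a)=\{b,t\}$. ∎

## 6. Proof of the theorem

Write $\Gamma(X)$ for the set of elements of type $X$ in a clump $\Gamma$.

**Proposition 4.** *Let $\Gamma,\Gamma'$ be clumps, and let $(X,Y)$ be $(\mathcal C,\mathcal B_c)$ or $(\mathcal A_c,\mathcal D)$ for any leaf $c$. For $x\in\Gamma(X)$ and $y\in\Gamma'(Y)$,*
$$\sum_{z\in\Gamma'(X)}q(x,z)=\sum_{z\in\Gamma(Y)}q(z,y).$$

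*Proof.* The relevant descent sets are as follows.

| $(X,Y)$ | $\tau(x)$ | $\tau(y)$ | $\tau(x^a)$ | $\tau(y^a)$ |
|---|---|---|---|---|
| $(\mathcal C,\mathcal B_c)$ | $\{a,b,c\}$ | $\{a,b\}$ | $\{t\}$ | $\{b,t\}$ |
| $(\mathcal A_c,\mathcal D)$ | $\{c,t\}$ | $\{t\}$ | $\{a,c\}$ | $\{a,b,c\}$ |

In both rows $\tau(x^a)\not\supseteq\tau(y^a)$, so $x\not\preceq y$ by Lemma 1(c). Hence (3) holds with $s=c$. We show that $z$ has type $X$ in every nonzero term on the left, and type $Y$ in every nonzero term on the right. Lemma 2 then turns (3) into the required equation.

*Left side.* Here $x\preceq z$, so $c\in\tau(z)\subseteq\tau(x)$. If the inclusion were strict, $\tau(z)$ would miss an element of $\tau(y)$, and (E) would give $z=y^c$. But $y^c$ is undefined in the first row, and $\tau(y^c)\not\subseteq\tau(x)$ in the second. So $\tau(z)=\tau(x)$.

Lemma 1(c) now gives $\tau(z^a)\subseteq\tau(x^a)$. A strict inclusion is possible only in the second row, with $\tau(z^a)=\{a\}$. Then (E), applied to the leaves $a,c$, contradicts $\tilde\mu(z,z^a)=1$. So $z$ has type $X$ by Lemma 3.

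*Right side.* Here $z\preceq y$, so $\tau(z)\supseteq\tau(y)$, while $c\notin\tau(z)$. If the inclusion were strict, $\tau(z)$ would contain an element outside $\tau(x)$, and (E) would give $z=x^c$. But $\tau(x^c)\not\supseteq\tau(y)$ in the first row, and $x^c$ is undefined in the second. So $\tau(z)=\tau(y)$.

Lemma 1(c) now gives $\tau(z^a)\supseteq\tau(y^a)$. A strict inclusion is possible only in the first row, with $\tau(z^a)=\{b,c,t\}$. Again (E), applied to $a,c$, contradicts $\tilde\mu(z,z^a)=1$. So $z$ has type $Y$ by Lemma 3. ∎

### Row and column sums

Let $m$ be a function on $\Gamma\times\Gamma'$. Let $\Phi$ be its matrix on $\Gamma(\mathcal C)\times\Gamma'(\mathcal C)$, and let $\Psi$ be its matrix on $\Gamma(\mathcal A_c)\times\Gamma'(\mathcal A_c)$. Consider the condition

> $(\ast)$ Every row sum of either of $\Phi,\Psi$ equals every column sum of the other.

This condition implies parts 1 and 2 for $m$. If $|\Gamma|=|\Gamma'|$, it says that all row and column sums of
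$$\begin{pmatrix}m(L,L')&m(L,U')\\ m(U,L')&m(U,U')\end{pmatrix}$$
equal $m(M,M')$, which is part 1. If $|\Gamma|\ne|\Gamma'|$, the two matrices are
$$\begin{pmatrix}m(L,M')\\ m(U,M')\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}m(M,L')&m(M,U')\end{pmatrix}.$$
The row sums of the first and the column sums of the second are then the four numbers in part 2.

### Different cosets

Take $m=q$. By Lemma 1(c), the star operation $x\mapsto x^a$ identifies $\Phi$ with the matrix of $q$ on type $\mathcal D$, and $\Psi$ with the matrix of $q$ on type $\mathcal B_b$. Proposition 4 for $(\mathcal C,\mathcal B_b)$ and $(\mathcal A_c,\mathcal D)$ is therefore exactly $(\ast)$. So parts 1 and 2 hold for the polynomials $q$.

Let $d\ne d'$. By (2), taking coefficients of $v$ gives $(\ast)$ for $\mu$. The condition is unchanged by transposing both matrices, so exchanging $\Gamma$ and $\Gamma'$ gives it for $(x,y)\mapsto\mu(y,x)$. Adding the two gives $(\ast)$ for $\tilde\mu$.

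### One coset

Let $d=d'$. The inverse of the left cell containing $K_T$ is a right cell containing an involution of type $T$. By (F4) and Lemma 3, all its elements have type $T$. There are only $|K_T|$ elements of type $T$ in $W_J$. Hence $K_T$ is a whole left cell, and
$$K_T^{-1}=\{u\in W_J: u\text{ has type }T\}.$$

Now let $u\in K_T$ and $u'\in K_{T'}$ both have type $X$. Then $u^{-1}$ and $u'^{-1}$ lie in $K_X$ and have types $T$ and $T'$. By (1) and (F3),
$$\tilde\mu(ud,u'd)=\tilde\mu(u^{-1},u'^{-1}).$$
Compare the descent sets belonging to the types $T$ and $T'$.

- If they are equal, the value is $0$. Indeed, the lists show that elements of one type in $K_X$ have lengths of equal parity.
- If one strictly contains the other, we are in case (i), and the value is $1$ by Lemma 2.
- If they are incomparable, (E) applies. The value is $1$ when $u^{-1}$ and $u'^{-1}$ are related by a star operation, equivalently when $u^{-1}u'\in J$, and it is $0$ otherwise. Star operations link precisely the types listed in (ii), and they match the elements of those types in $K_X$ bijectively.

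This proves part 3. It also describes $\Phi$ and $\Psi$ for $m=\tilde\mu$. They are all-ones matrices of transposed shapes in case (i), permutation matrices in case (ii), and zero otherwise. So $(\ast)$ holds, and the theorem is proved. ∎

*Remark.* For $d=d'$, [GJ, Theorem 5.1(3)] states the equalities of part 2 with no hypothesis on sizes. If the sizes agree, each of the four terms joins an element of type $\mathcal C$ to one of type $\mathcal A_c$, so all four vanish by (E). The right-handed version of the theorem follows by taking inverses.

## 7. Other parabolic subgroups

Equation (2) and Lemma 1(a),(b) hold for every $J\subseteq S$, with the same proofs. Garfinkle Johnson [GJ, §12] asks for a transport theorem in type $E_6$. Identity (3) gives linear relations for every finite Weyl group $W_J$, if we allow two further published results about the cell preorders of $W_J$. Neither was used above, and the second is deep.

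- If $q(ud,u'd')\ne0$, then $u\le_Ru'$ [G1, Proposition 3.3, with sides exchanged].
- If $u,u'$ lie in one two-sided cell and $u\le_Lu'$, then $u\sim_Lu'$. The same holds on the right [L, Corollary 6.3].

For a left cell $K$, let $[K]$ be its cell module. It has basis $K$, and $\underline H_s$ acts by (F2) with the terms outside $K$ omitted.

**Proposition 5.** *Let $W_J$ be a finite Weyl group, let $K,K'$ be left cells in one two-sided cell of $W_J$, and let $d\ne d'$. Then the matrix $(\mu(ud,u'd'))_{u\in K,\,u'\in K'}$ is a homomorphism of $\mathcal H_J$-modules $[K']\to[K]$.*

*Proof.* Write the action of $\underline H_s$ on either module as $(v+v^{-1})E_s+N_s$. Here $E_s$ projects onto the basis elements with descent $s$, and $N_s=E_sN_s(1-E_s)$ is an integer matrix. Put $Q=(q(ud,u'd'))_{u\in K,\,u'\in K'}$.

If $ud\preceq u'd'$, the quoted results give $u\sim_Ru'$, so $\tau(u)=\tau(u')$. Thus $QE_s=E_sQ$. It follows that $QN_s$ and $N_sQ$ vanish outside the positions $(u,u')$ with $s\in\tau(u)\setminus\tau(u')$.

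At such a position $ud\not\preceq u'd'$, so (3) applies. A nonzero term $z=wd'$ on its left has $u\le_Rw\le_Lu'$, which forces $w\in K'$. A nonzero term $z=wd$ on its right has $u\le_Lw\le_Ru'$, which forces $w\in K$. Hence (3) says that $QN_s=N_sQ$. Take coefficients of $v$ in both commutation relations and use (2). ∎
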